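\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
{\theorembodyfont{\rmfamily}\newtheorem{example}[theorem]{Example}}
\newcommand\QED{\unskip\nobreak\hfill\rule{4pt}{4pt}\par\medskip}
\newenvironment{proof}{\noindent\textit{Proof.}}{\QED}
\newenvironment{proofof}[1]{\noindent\textit{Proof of #1.}}{\QED}
\newcommand\RR{\mathcal{R}}
\numberwithin{equation}{section}

\title{Acyclic sets and segments of the Cayley tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A factorial set of words is acyclic when none of its extension graphs
has a cycle. We give a short proof of the theorem of Berth\'e,
De~Felice, Dolce, Leroy, Perrin, Reutenauer and Rindone which
characterizes these sets by the freeness, in the free group, of the
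bifix codes that they contain. The proof rests on one elementary lemma
about paths in the Cayley tree. The same lemma yields their Saturation
Theorem and the freeness of the sets of first return words, and it
leads to a short proof of their Return Theorem.
\end{abstract}

\tableofcontents

\section{Introduction}
This paper is concerned with the subgroups of the free group generated
by words of an acyclic set. Acyclic sets were introduced
in~\cite{ACT}, together with tree sets (now also called dendric). They
include the Sturmian sets and the regular interval exchange sets.

The main result of~\cite{ACT}, known as the Freeness Theorem, says
that acyclicity of a set $S$ is equivalent to the freeness of all
bifix codes $X\subset S$. Its companion, the Saturation Theorem, says
that a word of an acyclic set $S$ which lies in the subgroup generated
by such a code is a concatenation of words of the code. These results
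extend the work of~\cite{Sturmian} on Sturmian sets and have analogues
for specular sets~\cite{Specular}. The Saturation Theorem is used
in~\cite{FiniteIndex} and, recently, in~\cite{ACG}.

The proof of the Freeness Theorem in~\cite{ACT} has three stages.
Acyclicity is first carried over to generalized extension graphs
(Proposition 3.7 there). A second induction controls common prefixes
and suffixes along the paths of the incidence graph of the code
(Proposition 5.6). A third one, the longest, rearranges the
cancellations in a product by means of admissible sequences
(Section 5.4). The Saturation Theorem needs in addition the coset
automaton and results on reversible automata. We know of no earlier
proof by an essentially different method.

We prove both theorems (Theorems~\ref{thFree} and~\ref{thSat}) without
these tools and without using any result from the literature. Call
segment a directed path of the Cayley tree whose label is in $S$. We
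show that, when $S$ is acyclic and at least three segments are
arranged in a cycle, each meeting the next, the intersection of some
two consecutive ones lies in a third (Lemma~\ref{lemOverlap}, referred
to as the Overlap Lemma). Each theorem then takes a few lines, and the
only cancellation that has to be examined is that of a product of two
words.

We also treat the Return Theorem of~\cite{ACT}
(Theorem~\ref{thReturn}). Its proofs in~\cite{ACT}
and~\cite{DurandPerrin} combine Stallings foldings with a count of the
return words which goes back to~\cite{BPS}; see~\cite{Suffix} for a
generalization and~\cite{Converse} for the converse. Here the Overlap
Lemma replaces the count.

The ingredients have the following antecedents. The graphs $T_k$ used
below are coverings of the Rauzy graphs. The passage from $T_k$ to
$T_{k+1}$ lifts the classical evolution of Rauzy graphs
(see~\cite{Cassaigne}), which is expressed by foldings, for connected
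sets, in~\cite[Section 4.1]{ACT}. Drawing extension graphs inside the
Cayley tree is analogous to the treatment of Whitehead graphs
in~\cite{CashenMacura}. Finally, in the language of hypergraphs, the
Overlap Lemma says that the segments form a totally balanced
hypergraph. The link between such hypergraphs and sequences of trees,
each having as vertices the edges of the previous one, is due to
Lehel~\cite{Lehel}. Our contribution is to observe that acyclic sets
have this structure and that it accounts for the three theorems.

Section~\ref{secPrelim} fixes the notation. The Overlap Lemma is
proved in Section~\ref{secSegments} and the main results in
Section~\ref{secBifix}. Section~\ref{secReturn}, on return words, is
not needed for the main results.

\section{Preliminaries}\label{secPrelim}
This section collects the definitions concerning extension graphs,
bifix codes and the Cayley tree. The symbol $\subset$ allows equality.

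\subsection{Extension graphs}
Let $A$ be a finite nonempty alphabet. We write $A^*$ for the set of
words on $A$, $1$ for the empty word and $A^+=A^*\setminus\{1\}$.
Throughout the paper, $S\subset A^*$ is nonempty and \emph{factorial},
that is, closed under taking factors. For $w\in S$, put
\begin{displaymath}
L(w)=\{a\in A\mid aw\in S\},\qquad R(w)=\{b\in A\mid wb\in S\}.
\end{displaymath}
The \emph{extension graph} $E(w)$ is the undirected bipartite graph on
the disjoint union of $L(w)$ and $R(w)$ in which $a\in L(w)$ and
$b\in R(w)$ are adjacent when $awb\in S$. The set $S$ is
\emph{acyclic} (resp.\ \emph{connected}) if all the graphs $E(w)$ are
acyclic (resp.\ connected). It is a \emph{tree set} if it is both.

In~\cite{ACT} these terms are reserved for biextendable sets, those in
which every $E(w)$ has an edge, and the Freeness Theorem is a statement
about such sets. We shall not need this restriction.

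\subsection{Bifix codes and the free group}
The elements of the free group $F_A$ are identified with the reduced
words on $A\cup A^{-1}$, so that $A^*\subset F_A$. For $X\subset A^+$,
let $X^*$ and $\langle X\rangle$ be the submonoid and the subgroup
generated by $X$. A sequence $(y_1,\ldots,y_n)$ of elements of
$X\cup X^{-1}$ is \emph{reduced} if $y_iy_{i+1}\ne1$ for $1\le i<n$.
Every element of $\langle X\rangle$ is the product of a reduced
sequence. The set $X$ is \emph{free}, or a basis of $\langle X\rangle$,
if no nonempty reduced sequence has product $1$.

A set $X\subset A^+$ is a \emph{bifix code} if none of its words is a
proper prefix or a proper suffix of another. Equivalently, no element
of $X\cup X^{-1}$ is a proper prefix of another.

The \emph{Cayley tree} $T$ has vertex set $F_A$ and an edge labeled
$a$ from $g$ to $ga$ for each $g\in F_A$ and $a\in A$. We write
$[g,h]=[h,g]$ for the unique simple path between $g$ and $h$,
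orientations being ignored, and we identify it with its set of
vertices. Thus
\begin{displaymath}
[g,h]=\{gp\mid p\text{ is a prefix of the reduced word }g^{-1}h\}.
\end{displaymath}

\section{Segments in acyclic sets}\label{secSegments}
We associate with $S$ a sequence of graphs and show that they are
acyclic when $S$ is (Proposition~\ref{propForest}). From this we
deduce the Overlap Lemma.

\subsection{Segment graphs}
A \emph{segment} is a path $[g,gw]$ with $g\in F_A$ and $w\in S$. Its
edges all point away from $g$, so it determines $g$ and $w$. We call
$w$ its \emph{label} and $|w|$ its \emph{length}. Since $S$ is
factorial, a subpath of a segment is a segment. Since $T$ is a tree, a
nonempty intersection of two segments is a subpath of both, and hence
a segment.

For $k\ge0$, let $T_k$ be the following undirected graph. Its vertices
are the segments of length $k$. Its edges are the segments of length
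$k+1$, each joining the two segments of length $k$ that it contains.
An edge is the union of its two distinct ends, so there are no loops
or multiple edges. Note that the edges of $T_k$ are the vertices of
$T_{k+1}$.

The extension graphs appear as follows. Let $W=[g,gw]$ be a vertex of
$T_k$. The edges of $T_k$ incident to $W$ are the segments
\begin{displaymath}
[ga^{-1},gw]\quad(a\in L(w))\qquad\text{and}\qquad
[g,gwb]\quad(b\in R(w)).
\end{displaymath}
With these segments as vertices, and the segments $[ga^{-1},gwb]$ for
$awb\in S$ as edges, we obtain a subgraph $E_W$ of $T_{k+1}$ isomorphic
to $E(w)$. Every edge of $T_{k+1}$ belongs to exactly one $E_W$: one
gets $W$ by deleting the first and the last point of the segment.

\begin{example}\label{exFibo}
Let $S$ be the Fibonacci set, formed by the factors of the fixed point
of $a\mapsto ab$, $b\mapsto a$. It is a tree set (see~\cite{ACT}) and
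$S\cap A^2=\{aa,ab,ba\}$. For $W=\{1\}$, the graph $E_W$ is the path
of $T_1$ with successive vertices $[b^{-1},1]$, $[1,a]$, $[a^{-1},1]$,
$[1,b]$. Its edges have the labels $ba$, $aa$, $ab$.
\end{example}

\begin{proposition}\label{propForest}
If $S$ is acyclic, then $T_k$ is acyclic for every $k\ge0$.
\end{proposition}
\begin{proof}
The graph $T_0$ is a subgraph of $T$. Assume that $T_k$ is acyclic and
that $T_{k+1}$ has a cycle with distinct vertices $e_1,\ldots,e_n$
(indices modulo $n$). Let $W_i$ be such that the edge between $e_i$
and $e_{i+1}$ belongs to $E_{W_i}$. As an edge of $T_k$, the segment
$e_i$ is incident to $W_{i-1}$ and to $W_i$. Hence the $e_i$ such that
$W_{i-1}\ne W_i$, taken in order, form a closed walk of $T_k$ without
repeated edge. Since $T_k$ is acyclic, this walk has no edge. Thus all
the $W_i$ are equal and the cycle lies in a single $E_W$. This is
impossible since $E_W$ is isomorphic to an extension graph.
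\end{proof}

\subsection{The Overlap Lemma}
The next statement is the only property of acyclic sets used in the
sequel.

\begin{lemma}\label{lemOverlap}
Let $S$ be acyclic and let $I_1,\ldots,I_n$, with $n\ge3$ and indices
modulo $n$, be segments such that $I_i\cap I_{i+1}\ne\emptyset$ for
all $i$. Then $I_i\cap I_{i+1}\subset I_j$ for some $i$ and some
$j\not\equiv i,i+1$.
\end{lemma}
\begin{proof}
After a cyclic renumbering, we may assume that $W=I_n\cap I_1$ is a
shortest one among the segments $I_i\cap I_{i+1}$. Let $k$ be its
length. The segments of lengths $k$ and $k+1$ contained in $I_i$ are
the vertices and the edges of a simple path $P_i$ of $T_k$. By the
choice of $k$, each $P_i$ shares a vertex with $P_{i+1}$, and $W$ is
the only vertex common to $P_n$ and $P_1$.

The graph $Q=P_2\cup\cdots\cup P_{n-1}$ is therefore connected, and it
contains a vertex $U$ of $P_1$ and a vertex $V$ of $P_n$. Going from
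$U$ to $W$ along $P_1$, and then to $V$ along $P_n$, we obtain a simple
path. By Proposition~\ref{propForest}, it is the only simple path from
$U$ to $V$ in $T_k$, so it lies in $Q$. Thus $W$ is a vertex of some
$P_j$ with $1<j<n$, which means that $W\subset I_j$.
\end{proof}

\begin{example}
The lemma fails for $S=\{a,b\}^*$, which is not acyclic. The segments
$[a^{-1},a]$, $[b^{-1},a]$, $[b^{-1},b]$, $[a^{-1},b]$ have the
successive intersections $[1,a]$, $[b^{-1},1]$, $[1,b]$, $[a^{-1},1]$,
each of which lies in only two of them.
\end{example}

\section{Bifix codes}\label{secBifix}
We first state the two main results. We then apply the Overlap Lemma
to the segments traced by a reduced sequence
(Proposition~\ref{propChain}) and derive both theorems.

\subsection{Freeness and Saturation Theorems}
The following are Theorems 5.1 and 5.2 of~\cite{ACT}. The codes may be
infinite and no recurrence is assumed.

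\begin{theorem}[Freeness Theorem]\label{thFree}
A factorial set $S$ is acyclic if and only if every bifix code
$X\subset S$ is free.
\end{theorem}

\begin{theorem}[Saturation Theorem]\label{thSat}
If $S$ is acyclic and $X\subset S$ is a bifix code, then
$\langle X\rangle\cap S=X^*\cap S$.
\end{theorem}

\begin{example}\label{exCancel}
Let $S$ be the Fibonacci set and $X=\{aa,ab,ba\}$. In the product
$(ba)(aa)^{-1}(ab)=bb$ the middle factor disappears entirely, so
freeness cannot be proved by finding a surviving letter in each
factor. The word $bb$ is in $\langle X\rangle$ and not in $X^*$. As
Theorem~\ref{thSat} predicts, it is not in $S$.
\end{example}

\subsection{Chains}
Let $X\subset S$ be a bifix code. A \emph{chain} is a sequence
$(g_0,\ldots,g_n)$ of elements of $F_A$ such that
$g_{i-1}^{-1}g_i\in X\cup X^{-1}$ for $1\le i\le n$ and
$g_{i-1}\ne g_{i+1}$ for $0<i<n$. For instance, the partial products
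$g_i=y_1\cdots y_i$ of a reduced sequence, with $g_0=1$, form a chain.
Since $X\subset S$, the paths
\begin{displaymath}
I_j=[g_{j-1},g_j]\qquad(1\le j\le n)
\end{displaymath}
are segments. We show that each point of a chain lies only on the
segments next to it.

\begin{proposition}\label{propChain}
Let $S$ be acyclic, let $X\subset S$ be a bifix code and let
$(g_0,\ldots,g_n)$ be a chain. If $g_i\in I_j$, then $j=i$ or $j=i+1$.
\end{proposition}
\begin{proof}
Say that $(i,j)$ is a bad pair if $g_i\in I_j$ and $j\ne i,i+1$.
Consider a chain having a bad pair, with $n$ minimal. Then $n\ge2$.
Deleting $g_0$ or $g_n$ leaves a chain without bad pair, and therefore
\begin{equation}\label{eqBad}
\text{the only possible bad pairs are $(0,n)$ and $(n,1)$.}
\end{equation}
Reading the chain backwards exchanges these two pairs, so we may
assume that $g_0\in I_n$.

If $n=2$, then $g_0\in[g_1,g_2]$, that is, $g_1^{-1}g_0$ is a prefix
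of $g_1^{-1}g_2$. These are distinct elements of $X\cup X^{-1}$, which
is impossible since $X$ is bifix.

If $n\ge3$, we have $g_i\in I_i\cap I_{i+1}$ for $0<i<n$ and
$g_0\in I_n\cap I_1$. By Lemma~\ref{lemOverlap}, one of these $n$
intersections lies in a third segment $I_j$. This gives a bad pair
$(i,j)$ with $0<i<n$ or a bad pair $(0,j)$ with $1<j<n$, contrary
to~\eqref{eqBad}.
\end{proof}

\begin{example}
The product of Example~\ref{exCancel} gives the chain
$(1,ba,ba^{-1},bb)$, with segments $\{1,b,ba\}$, $\{ba,b,ba^{-1}\}$
and $\{ba^{-1},b,bb\}$. All three contain $b$, but none contains a
point of the chain other than its two ends.
\end{example}

\subsection{Proof of the main results}

\begin{proofof}{Theorem~\ref{thFree}}
Let $S$ be acyclic and let $X\subset S$ be a bifix code. If a nonempty
reduced sequence $(y_1,\ldots,y_n)$ has product $1$, then $n\ge2$ and
the chain of its partial products satisfies $g_0=g_n\in I_n$. This
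contradicts Proposition~\ref{propChain}. Hence $X$ is free.

For the easy converse we keep the argument of~\cite{ACT}. Suppose that
some $E(w)$ has a cycle with successive vertices
$a_1,b_1,\ldots,a_p,b_p$, where $p\ge2$, $a_i\in L(w)$ and
$b_i\in R(w)$. Put $a_{p+1}=a_1$. The $2p$ words $a_iwb_i$ and
$a_{i+1}wb_i$ are in $S$, are distinct and have the same length. They
form a bifix code, which is not free because
\begin{displaymath}
\prod_{i=1}^p(a_iwb_i)(a_{i+1}wb_i)^{-1}=\prod_{i=1}^pa_ia_{i+1}^{-1}=1
\end{displaymath}
is the product of a nonempty reduced sequence.
\end{proofof}

\begin{proofof}{Theorem~\ref{thSat}}
Let $s\in S$ be the product of a reduced sequence $(y_1,\ldots,y_n)$.
It suffices to show that $s\in X^*$, which we do by induction on $n$.
This is clear for $n\le1$, since $S\cap X^{-1}=\emptyset$.

Let $n\ge2$ and let $(g_0,\ldots,g_n)$ be the chain of partial
products. Since $s\in S$, the path $I_0=[g_0,g_n]=[1,s]$ is also a
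segment. With indices modulo $n+1$, we have $g_i\in I_i\cap I_{i+1}$
for $0\le i\le n$. By Lemma~\ref{lemOverlap}, some $g_i$ lies in an
$I_j$ with $j\not\equiv i,i+1$. Proposition~\ref{propChain} forces
$j=0$, and thus $0<i<n$. Now $g_i\in[1,s]$ means that $y_1\cdots y_i$
is a prefix of $s$, and $y_{i+1}\cdots y_n$ is the corresponding
suffix. Both are in $S$, and hence in $X^*$ by induction. So
$s\in X^*$.
\end{proofof}

\section{Return words}\label{secReturn}
We finally turn to the Return Theorem. Freeness comes from the Overlap
Lemma (Proposition~\ref{propReturnFree}) and generation from the
connectedness of the graphs $T_k$ (Proposition~\ref{propReturnGen}).

For $w\in S$, the set $\RR_S(w)$ of \emph{first (right) return words}
to $w$ consists of the $x\in A^+$ such that $wx$ is in $S$ and has
exactly two occurrences of $w$, one as a prefix and one as a suffix.
The set $S$ is \emph{uniformly recurrent} if, for each $w\in S$, one
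has $R(w)\ne\emptyset$ and $w$ occurs in all sufficiently long words
of $S$. The following is Theorem 4.5 of~\cite{ACT}.

\begin{theorem}[Return Theorem]\label{thReturn}
If $S$ is a uniformly recurrent tree set and $A\subset S$, then
$\RR_S(w)$ is a basis of $F_A$ for every $w\in S$.
\end{theorem}

It results from the two propositions below. Fix $w\in S$ and let
$W(g)=[gw^{-1},g]$ be the segment labeled $w$ which ends at $g$. For
$x\in\RR_S(w)$, the segment $[gw^{-1},gx]$ has the label $wx$. It
contains $W(g)$, $W(gx)$ and no other segment labeled $w$.

\begin{proposition}\label{propReturnFree}
If $S$ is acyclic, then $\RR_S(w)$ is free.
\end{proposition}
\begin{proof}
Otherwise, take a shortest nonempty reduced sequence
$(y_1,\ldots,y_n)$ with product $1$. Then $n\ge3$ and the elements
$g_i=y_1\cdots y_i$, indexed modulo $n$, are distinct. Each pair
$\{g_{i-1},g_i\}$ has the form $\{g,gx\}$ with $x\in\RR_S(w)$. So there
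is a segment $I_i$ containing $W(g_{i-1})$, $W(g_i)$ and no other
segment labeled $w$. By Lemma~\ref{lemOverlap}, some $W(g_i)$ lies in
an $I_j$ with $j\not\equiv i,i+1$. Then $g_i\in\{g_{j-1},g_j\}$, a
contradiction.
\end{proof}

The second proposition is Theorem 4.7 of~\cite{ACT}. Its proof
transposes to the graphs $T_k$ the argument given there for Rauzy
graphs.

\begin{proposition}\label{propReturnGen}
If $S$ is connected and uniformly recurrent and $A\subset S$, then
$\RR_S(w)$ generates $F_A$.
\end{proposition}
\begin{proof}
Every $T_k$ is connected, by induction on $k$. Indeed $T_0=T$, the
graph $T_{k+1}$ is the union of the connected graphs $E_W$, and an
edge of $T_k$ between $W$ and $W'$ is a common vertex of $E_W$ and
$E_{W'}$.

Let $H=\langle\RR_S(w)\rangle$. If $W(g)$ and $W(h)$ are successive
occurrences of $w$ along a segment, then $g^{-1}h\in\RR_S(w)$. Hence
all the $W(g)$ contained in one segment give the same coset $gH$.
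Choose $k$ such that $w$ occurs in every word of $S$ of length $k$,
and assign to each vertex $U$ of $T_k$ the coset $gH$, where
$W(g)\subset U$. Adjacent vertices lie in a common segment, so they
receive the same coset. Thus all vertices do. But each $W(g)$ lies in
some vertex of $T_k$, since $S$ has a word of length $k$ and $w$
occurs in it. So $H$ has only one coset, that is, $H=F_A$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACG}
J.~Almeida, A.~Costa and H.~Goulet-Ouellet.
Profinite approach to S-adic shift spaces II: Invertible directive
sequences. arXiv:2611.04737, 2026.

\bibitem{BPS}
L.~Balkov\'a, E.~Pelantov\'a and W.~Steiner.
Sequences with constant number of return words.
\emph{Monatsh. Math.}, 155:251--263, 2008.

\bibitem{Sturmian}
J.~Berstel, C.~De~Felice, D.~Perrin, C.~Reutenauer and G.~Rindone.
Bifix codes and Sturmian words.
\emph{J. Algebra}, 369:146--202, 2012.

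\bibitem{Specular}
V.~Berth\'e, C.~De~Felice, V.~Delecroix, F.~Dolce, J.~Leroy, D.~Perrin,
C.~Reutenauer and G.~Rindone.
Specular sets.
\emph{Theoret. Comput. Sci.}, 684:3--28, 2017.

\bibitem{ACT}
V.~Berth\'e, C.~De~Felice, F.~Dolce, J.~Leroy, D.~Perrin, C.~Reutenauer
and G.~Rindone.
Acyclic, connected and tree sets.
\emph{Monatsh. Math.}, 176:521--550, 2015. arXiv:1308.4260.

\bibitem{FiniteIndex}
V.~Berth\'e, C.~De~Felice, F.~Dolce, J.~Leroy, D.~Perrin, C.~Reutenauer
and G.~Rindone.
The finite index basis property.
\emph{J. Pure Appl. Algebra}, 219:2521--2537, 2015.

\bibitem{CashenMacura}
C.~H.~Cashen and N.~Macura.
Line patterns in free groups.
\emph{Geom. Topol.}, 15:1419--1475, 2011.

\bibitem{Cassaigne}
J.~Cassaigne.
Complexit\'e et facteurs sp\'eciaux.
\emph{Bull. Belg. Math. Soc. Simon Stevin}, 4:67--88, 1997.

\bibitem{DurandPerrin}
F.~Durand and D.~Perrin.
\emph{Dimension Groups and Dynamical Systems}.
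Cambridge University Press, 2022. arXiv:2007.15721.

\bibitem{Converse}
F.~Gheeraert, H.~Goulet-Ouellet, J.~Leroy and P.~Stas.
Algebraic characterization of dendricity.
\emph{Electron. J. Combin.}, 32(1):P1.51, 2025.

\bibitem{Suffix}
H.~Goulet-Ouellet.
Suffix-connected languages.
\emph{Theoret. Comput. Sci.}, 923:126--143, 2022.

\bibitem{Lehel}
J.~Lehel.
A characterization of totally balanced hypergraphs.
\emph{Discrete Math.}, 57:59--65, 1985.

\end{thebibliography}
\end{document}
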